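\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\nc}{\newcommand}
\nc{\I}{{\bf 1}}
\nc{\R}{{\mathbb R}}
\nc{\Z}{{\mathbb Z}}
\nc{\BP}{\mathbb{P}}
\nc{\BE}{\mathbb{E}}
\nc{\BQ}{\mathbb{Q}}
\nc{\bP}{\mathbf{P}}
\nc{\bE}{\mathbf{E}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{The cost of transporting stationary\\ random measures on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine which moments of order $p\ne1$ can be finite for an allocation
balancing two jointly stationary and ergodic random measures on $\R^d$.
Let $D_r$ be the difference of the two measures averaged over a Gaussian
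window of width $r$. For $p<1$ the criterion is
$\int_1^\infty r^{p-1}\BE|D_r|\,dr<\infty$. For $p>1$ it is that
$\int_1^\infty \min(D_r^2,1)\,r\,dr$ has a finite moment of order $p/2$.
The second criterion needs a mild condition on the source, which Lebesgue measure
satisfies and which cannot be dropped. The destination is
arbitrary, external randomisation gives no gain, and the same quantities
determine the best polynomial tails. As an application we find the optimal tail of
unbiased Skorokhod embeddings in fractional Brownian fields.
\end{abstract}

\section{Introduction}

An allocation moves one random measure onto another by a rule that
does not depend on the choice of origin. When the first measure has no atoms, the
existence of such rules is well understood through the work of
Last and Thorisson \cite{LT21}, Huesmann and M\"uller \cite{HM} and Khezeli and
Mellick \cite{KM}. This paper is about the next question, which goes back to
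Liggett \cite{L02}: how far does the mass have to travel?

We first fix some terminology. Let $\xi$ and $\eta$ be jointly stationary and
ergodic random measures on $\R^d$, $d\ge1$, both of intensity $1$.
An {\em allocation} is a translation-equivariant random map $\tau\colon\R^d\to\R^d$.
It {\em balances} the {\em source} $\xi$ and the {\em destination} $\eta$ if
$$
\xi(\tau\in\cdot)=\eta\quad\text{a.s.}
$$
The distance travelled by a typical unit of mass is $|\tau(0)|$ under the Palm
probability measure $\BP_\xi$. Moving the origin to $\tau(0)$ turns $\BP_\xi$
into $\BP_\eta$, so this distance is also the size of a {\em shift-coupling}.
Precise definitions are in Section~\ref{secprelim} and further references in
Remark~\ref{history}. Three examples indicate what is known.

\vspace{4mm}
\noindent
{\bf Extra point in a Poisson process:}
Let $\xi$ be Lebesgue measure and $\eta$ a Poisson process. For $d\le2$ the
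tail $t^{-d/2}$ can be attained, but the moment of order $d/2$ is always infinite.
For $d\geq3$ exponential moments can be attained; see \cite{L02,HLi,HP05}.

\vspace{4mm}
\noindent
{\bf Processes with small fluctuations:}
Keep the source, but let $\eta$ be a general point process. Sufficient conditions for
a finite second moment are given in \cite{LY,HLe}, and for higher moments in \cite{BDG}.
They ask for decay of the variances, or of the higher moments, of the number of points in
large sets. Huesmann and Lebl\'e \cite{HLe} show in the plane that finite Coulomb energy is
sufficient for a finite second moment. They also show that it is necessary when the density of points is
uniformly bounded, but not in general.

\vspace{4mm}
\noindent
{\bf Unbiased embedding:}
Let $\xi$ be Brownian local time at $0$ and let $\eta$ be a mixture of local times at other
levels. A balancing allocation shifts a two-sided Brownian motion to a new Brownian motion
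with a prescribed starting law. Among stopping times the critical moment is $1/4$
\cite{LMT}. The wish to extend this theory to random fields was one of the origins
of \cite{LT21}.

\vspace{4mm}

We give conditions that are both necessary and sufficient, for an arbitrary destination in
any dimension. Let $g_r$ be the centred normal density on $\R^d$ with covariance matrix
$r^2I$. For a measure $\mu$ put $\mu_r=\int g_r\,d\mu$, and define
\begin{align}\label{defS}
D_r=\eta_r-\xi_r,\qquad
S=S(\xi,\eta)=\Big(\int_1^\infty \min(D_r^2,1)\,r\,dr\Big)^{1/2}.
\end{align}
To see why these quantities appear, consider an imbalance $D_r$ at scale $r$. It can be removed by moving a
fraction $|D_r|$ of the mass over a distance $r$. It can also be removed by moving all the mass
over a distance $r\min(|D_r|,1)$. Sublinear costs favour the first method. Superlinear costs
favour the second, and the displacements from different scales then add up like
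orthogonal vectors.

The second method needs mass to be present along the way. Fix $c\in(0,1)$, let $B_s$ be
the open ball of radius $s$ about $0$, write $\lambda_d$ for Lebesgue measure, and set
\begin{align}\label{defR}
R=\inf\{r\ge1: c\le \xi(B_s)/\lambda_d(B_s)\le 1/c\ \text{ for all }s\ge r\}.
\end{align}
Thus $R=1$ for Lebesgue measure, and $R$ has all moments for a Poisson process in any dimension.

For $0<p\le q<\infty$, call $\psi\colon[0,\infty)\to[0,\infty)$ a {\em cost of type $(p,q)$} if
$\psi(0)=0<\psi(1)$, $\psi(t)/t^p$ is non-decreasing and $\psi(t)/t^q$ is non-increasing.
The main example is $\psi(t)=t^p$. Following \cite{LT21}, we call a non-zero simple point
process $\chi$ {\em auxiliary} if it is jointly stationary with $\xi$ and $\eta$.
Here is the main result.

\begin{theorem}\label{main}
Assume that $\xi$ is Lebesgue measure, or that $\xi$ is diffuse and there is an auxiliary $\chi$.
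Let $\psi$ be a cost of type $(p,q)$.

{\em (a)} Suppose that $q<1$. There is an allocation balancing $\xi$ and $\eta$ with
$\BE_\xi\psi(|\tau(0)|)<\infty$ if and only if
$$
\int_1^\infty \BE|D_r|\,\psi(r)\,\frac{dr}{r}<\infty .
$$

{\em (b)} Suppose that $p>1$ and $\BE\psi(R)<\infty$. There is an allocation balancing $\xi$ and $\eta$ with
$\BE_\xi\psi(|\tau(0)|)<\infty$ if and only if
$$
\BE\psi(S)<\infty .
$$
In each case the condition remains necessary if the shift is allowed to be randomised, and a single
allocation serves for all costs that satisfy the condition.
\end{theorem}

By \cite{KM}, an auxiliary $\chi$ can be chosen as a function of $(\xi,\eta)$ unless the pair is
invariant under a line of translations. The allocation is then a function of $(\xi,\eta)$
as well. For the Lebesgue source no exception is needed, and we obtain the following
solution of the extra point problem.

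\begin{corollary}\label{cmain}
Let $\eta$ be any stationary ergodic random measure on $\R^d$ with intensity $1$, let
$\xi=\lambda_d$, and let $p>0$, $p\neq1$. Consider the measurable functions $T$ of $\eta$ such that
$\eta(T+\cdot)$ is a Palm version of $\eta$. There is one with $\BE|T|^p<\infty$ if and only if
$$
\int_1^\infty r^{p-1}\BE|D_r|\,dr<\infty\quad(p<1),\q\qquad \BE S^p<\infty\quad(p>1).
$$
There is one with $\BP(|T|>t)=O(t^{-p})$ if and only if
$$
\BE|D_r|=O(r^{-p})\quad(p<1),\qquad\qquad \BP(S>t)=O(t^{-p})\quad(p>1).
$$
\end{corollary}

In particular, a finite second moment can be attained exactly when
\begin{align}\label{quadratic}
\int_1^\infty \BE\min(D_r^2,1)\,r\,dr<\infty .
\end{align}
Without the minimum this says that the Coulomb energy is finite. So the truncation is precisely what
separates the two properties studied in \cite{HLe}. For the remaining exponent $p=1$ we have no
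criterion in terms of window averages. We give one in terms of vector fields (Proposition~\ref{plinear}).

The method also applies to the third example. Let $W$ be a {\em fractional Brownian field} of
index $H\in(0,1)$. This is a continuous centred Gaussian field on $\R^d$ with $W(0)=0$ and
$\operatorname{Var}(W(x)-W(y))=|x-y|^{2H}$. An {\em unbiased embedding} of a law $\nu$ on $\R$ is a
measurable function $T$ of $W$ such that $W(T)$ has law $\nu$, while $W(T+\cdot)-W(T)$ is a copy of
$W$ independent of $W(T)$.

\begin{theorem}\label{fields}
Put $k=1$ if $\nu$ has a finite non-zero mean, and $k=2$ if $\nu$ has mean zero and a finite positive variance.
Assume that $(2k+1)H<d$ and $kH<1$. Then $\nu$ has an unbiased embedding with
$\bP(|T|>t)=O(t^{-kH})$, and every unbiased embedding of $\nu$ has $\bE|T|^{kH}=\infty$.
\end{theorem}

For L\'evy's Brownian field ($H=1/2$) and a law with non-zero mean, the critical moment is therefore
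$1/2$ in every dimension $d\ge2$.

The paper is organised as follows. Section~\ref{secprelim} contains the framework and three inequalities from
harmonic analysis. Section~\ref{secalloc} turns shift-couplings into allocations.
Part (a) of Theorem~\ref{main} is proved in Section~\ref{secsub}, and part (b) in
Sections~\ref{secnec} and~\ref{secsuf}. Theorem~\ref{fields} is proved in Section~\ref{secfields}.
Section~\ref{seccounter} shows that neither the condition on $R$ nor the truncation in $S$ can be omitted.
Section~\ref{secrem} contains remarks.

\section{Preliminaries}\label{secprelim}

We use the framework of \cite{LT09,LT21}. The probability space $(\Omega,\mathcal F,\BP)$ carries
a measurable flow $\theta_x$, $x\in\R^d$, under which $\BP$ is stationary and ergodic.
A random measure $\mu$ is {\em stationary} if $\mu(\theta_x\omega,C)=\mu(\omega,C+x)$ for all
$x$ and $C$, and all $\omega$ in an invariant set of full measure. If $\mu$ has intensity $1$,
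its {\em Palm probability measure} is
$$
\BP_\mu(A)=\BE\int_{[0,1]^d}\I_A(\theta_x)\,\mu(dx),\qquad A\in\mathcal F.
$$
It determines $\mu$ almost surely. We identify a random variable $f$ with the stationary field
$f(x)=f\circ\theta_x$. If $f\ge0$ and $\BE f=1$, we also identify it with the random measure
$f(x)\,dx$, whose Palm probability measure is $f\BP$. Convolutions and derivatives refer to the
field and are evaluated at $0$ unless an argument is shown.

For a probability kernel $K$ from $\Omega$ to $\R^d$ put $\mu K(C)=\int K(\theta_x,C-x)\,\mu(dx)$.
The {\em mass transport principle} \cite{LT09} states that for stationary $\mu$ and measurable $F\ge0$,
\begin{align}\label{mtp}
\BE\int_{[0,1]^d}F(\theta_y)\,\mu K(dy)=\BE\int_{[0,1]^d}\int F(\theta_{x+y})\,K(\theta_x,dy)\,\mu(dx).
\end{align}

Let $\BQ$ and $\BQ'$ be probability measures on $\Omega$. A {\em shift-coupling from $\BQ$ to $\BQ'$}
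is a random pair $(\omega,T)$ in $\Omega\times\R^d$ such that $\omega$ has law $\BQ$ and
$\theta_T\omega$ has law $\BQ'$. We refer to it as $T$, and write $\bP$ and $\bE$ for its probabilities and
expectations. A shift-coupling can be reversed, by passing to $(\theta_T\omega,-T)$.
A shift-coupling from $\BQ$ to $\BQ'$ can be composed with one from $\BQ'$ to $\BQ''$, by drawing the second shift from its conditional law
at $\theta_T\omega$.

Let $K$ be the conditional law of $T$ given $\omega$. By \eqref{mtp},
\begin{align}\label{kernel}
T\text{ is a shift-coupling from }\BP_\xi\text{ to }\BP_\eta
\quad\Longleftrightarrow\quad \xi K=\eta\ \text{ a.s.}
\end{align}
Call $T$ {\em non-randomised} if it is a measurable function of $\omega$. By \eqref{kernel}, the formula
$\tau(x)=x+T(\theta_x)$ identifies non-randomised shift-couplings from $\BP_\xi$ to $\BP_\eta$ with
balancing allocations.

Write $g_r*\BQ$ for the law of $\theta_Z\omega$, where $\omega$ has law $\BQ$ and $Z$ is independent with
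density $g_r$. Another case of \eqref{mtp} is
\begin{align}\label{smooth}
g_r*\BP_\mu=\mu_r\BP .
\end{align}

Next we collect some facts about costs. If $\psi$ is of type $(p,q)$, then
$$
\psi(at)\le\max(a^p,a^q)\psi(t),\qquad \psi(s+t)\le2^q(\psi(s)+\psi(t)).
$$
So under composition the expected costs add, up to a constant factor. If $q\le1$, then $\psi$ is subadditive.
If $p\geq1$, the convex function $\int_0^t\psi(s)\,ds/s$ lies between $\psi(t)/q$ and $\psi(t)/p$, so
Jensen's inequality holds for $\psi$ up to a constant factor. Throughout, $C$ denotes a constant depending
only on $d,p,q,c$ and on any bounds for densities that are mentioned.

Tails are handled by the costs $\psi_L(t)=\min((t/L)^p,(t/L)^q)$, $L\ge1$, all of which are of type $(p,q)$.
Let $p<a<q$. For a random variable $X\ge0$ and a bounded non-increasing function $\delta\geq0$, direct integration gives
\begin{align}\label{tails}
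\begin{split}
\bP(X>t)=O(t^{-a})&\ \Longleftrightarrow\ \bE\psi_L(X)=O(L^{-a}),\\
\delta(r)=O(r^{-a})&\ \Longleftrightarrow\ \int_1^\infty\delta(r)\psi_L(r)\frac{dr}r=O(L^{-a}).
\end{split}
\end{align}
Note also that $\psi_L(1)=L^{-q}$.

\begin{lemma}\label{LP}
Let $\psi$ be of type $(p,q)$ with $p>1$. Let $u$ be an $\R^d$-valued random variable, let $f\ge0$, and let
$F_r$, $0<a\le r\le b$, be jointly measurable random variables. Then
\begin{align}
\BE\psi\Big(\Big(\int_0^\infty|\dv(g_r*u)|^2\,r\,dr\Big)^{1/2}\Big)&\le C\,\BE\psi(|u|),\label{LP1}\\
\BE\psi\Big(\Big|\int_a^b\nabla(g_r*F_r)\,dr\Big|\Big)&\le C\,\BE\psi\Big(\Big(\int_a^bF_r^2\,\frac{dr}r\Big)^{1/2}\Big),\label{LP2}\\
\BE\psi\big(\sup_{r>0}g_r*f\big)&\le C\,\BE\psi(f).\label{LP3}
\end{align}
The integral in \eqref{LP1} is a.s.\ finite whenever $\BE|u|<\infty$. Ergodicity is not needed.
\end{lemma}

\noindent{\em Proof:}
On $\R^d$, the operators in \eqref{LP1} and \eqref{LP3} are a Littlewood--Paley square function and a
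maximal function. Both are of weak type $(1,1)$ and bounded on $L^s$ for $1<s<\infty$
\cite[Chapters I and II]{Stein}. These bounds carry over to $\Omega$ by transference \cite{Cal}: restrict $r$
to a compact interval, apply the bound to the field cut off outside $B_n$, take expectations, divide by
$\lambda_d(B_n)$, and let $n\to\infty$. Duality gives the $L^s$ bounds in \eqref{LP2}.

Let $\mathcal A$ be any of the three operators, and take $1<p'<p\le q<q'$. Splitting the argument $h$
according to whether $|h|>t$ gives
$$
\BP(|\mathcal Ah|>2t)\le Ct^{-p'}\BE\big[|h|^{p'};|h|>t\big]+Ct^{-q'}\BE\big[|h|^{q'};|h|\le t\big].
$$
Integrate this against $\psi(t)\,dt/t$.\qed

\section{Allocations from Shift-Couplings}\label{secalloc}

In this section we show that randomisation can be removed at a bounded extra cost.
The idea, taken from \cite{LT21}, is to apply a quantile transform inside small cells.

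Call $E\in\mathcal F$ {\em thin} if $\{x:\theta_x\omega\in E\}$ is countable for every $\omega$. Call
$\BQ$ {\em diffuse} if it vanishes on thin sets. The definition of $\BP_\xi$ shows that it is diffuse if $\xi$ is.
By an auxiliary process for $\BQ$ we mean a non-empty locally finite set $\chi(\omega)\subset\R^d$ that is
measurable and equivariant on an invariant set of full $\BQ$-measure.

Kechris \cite{Ke} proved that every Borel action of $\R^d$ on a Polish space has a lacunary Borel section meeting
all orbits. As observed in \cite{KM}, the visits of the orbit to that section form an auxiliary process as soon as the stabiliser
$\{x:\theta_x\omega=\omega\}$ is $\BQ$-a.s.\ discrete.

\begin{proposition}\label{ppure}
Assume that $\BQ$ is diffuse and has an auxiliary process. For every shift-coupling $T$ from $\BQ$ to $\BQ'$
there is a non-randomised shift-coupling $T'$ from $\BQ$ to $\BQ'$ with
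$$
\bP(|T'|>t+1)\le\bP(|T|>t),\qquad t\ge0.
$$
If $\BQ=\BP$ is the law of a stationary ergodic random measure, the auxiliary process is not needed.
\end{proposition}

\noindent{\em Proof:}
Let $z(\omega)$ be the point of $\chi(\omega)$ nearest to $0$. Let $y(\omega)$ be the point of
$z(\omega)+d^{-1/2}\Z^d$ nearest to $0$. Ties are broken lexicographically. Then $|y|\le1/2$.
Put $\pi(\omega)=\theta_{y(\omega)}\omega$, and let $\kappa(\pi,\cdot)$ be the conditional law of $y$ given $\pi$ under $\BQ$.

We claim that $E=\{\omega:\kappa(\pi(\omega),\{y(\omega)\})>0\}$ is thin. Suppose that $\theta_x\omega\in E$.
The point $w=x+y(\theta_x\omega)$ lies in the countable set $\chi(\omega)+d^{-1/2}\Z^d$, and
$w-x$ is one of the countably many atoms of $\kappa(\theta_w\omega,\cdot)$. This leaves countably many
possibilities for $x$, which proves the claim. Hence $\kappa(\pi,\cdot)$ a.s.\ has no atoms.

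Fix a Borel isomorphism $\phi\colon\R^d\to\R$. Let $U$ be the conditional distribution function of $\phi(y)$ given $\pi$,
evaluated at $\phi(y)$. Then $U$ is a function of $\omega$ that is uniform on $[0,1]$ and independent of $\pi$.
Choose a measurable $h$ such that $(\pi,h(\pi,U))$ has the same law as $(\pi,T-y)$; see
\cite[Lemma 3.22]{Kal}. Put $T'=y+h(\pi,U)$. Then $\theta_{T'}\omega=\theta_{h(\pi,U)}\pi$ has the law of
$\theta_{T-y}\pi=\theta_T\omega$. The tail bound follows from $|y|\le1/2$.

For the last assertion, let $V$ be the largest linear space of translations that fix the random measure.
By ergodicity, $V$ is deterministic. We may replace $T$ by its orthogonal projection on $V^\perp$.
If $V^\perp=\{0\}$, there is nothing to prove. Otherwise consider the action of $V^\perp$. Its stabilisers are discrete, and
$\BP$ is diffuse for it by stationarity and Fubini's theorem. So the first part applies.\qed

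\bigskip

In particular, $\bE\psi(|T'|)\le C(\psi(1)+\bE\psi(|T|))$ for all costs simultaneously. It therefore suffices to prove
Theorem~\ref{main} for shift-couplings.

\section{Cost a Sublinear Function}\label{secsub}

In this section $\BQ$ and $\BQ'$ are arbitrary probability measures on $\Omega$. With $\|\cdot\|$ the total variation norm, put
$$
\delta(r)=\|g_r*\BQ-g_r*\BQ'\|.
$$
This function is non-increasing and at most $2$. By \eqref{smooth} it equals $\BE|D_r|$ when
$\BQ=\BP_\xi$ and $\BQ'=\BP_\eta$. So the next result proves Theorem~\ref{main}(a).

\begin{proposition}\label{psub}
Let $\psi$ be of type $(p,q)$ with $q<1$. Every shift-coupling from $\BQ$ to $\BQ'$ satisfies
\begin{align}\label{sub1}
\int_1^\infty\delta(r)\psi(r)\frac{dr}r\le C\,\bE\psi(|T|).
\end{align}
If $\delta(r)\to0$, there is a shift-coupling, not depending on $\psi$, with
\begin{align}\label{sub2}
\bE\psi(|T|)\le C\psi(1)+C\int_1^\infty\delta(r)\psi(r)\frac{dr}r.
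\end{align}
\end{proposition}

\noindent{\em Proof:}
We have the shift-coupling inequality (compare \cite{AT,Th96})
$$
\delta(r)\le\bE\int|g_r(x-T)-g_r(x)|\,dx\le2\,\bE\min(1,|T|/r).
$$
Since $\int_0^\infty\min(1,t/r)\psi(r)\,dr/r\le(1/p+1/(1-q))\psi(t)$, this gives \eqref{sub1}.

For \eqref{sub2}, take independent centred normal vectors $Z_0,Z_1,\dots$ such that $Z_0+\dots+Z_k$ has density $g_{2^k}$.
Let $\gamma_k$ be the law of $Z_k$, acting on measures on $\Omega$ by a random shift. Put $m_k=g_{2^k}*(\BQ-\BQ')$ and
$$
\alpha_0=\gamma_0*\BQ,\quad\beta_0=\gamma_0*\BQ',\qquad
\alpha_k=\gamma_k*m_{k-1}^+,\quad\beta_k=\gamma_k*m_{k-1}^-,\quad k\ge1.
$$
Then $\alpha_k-\beta_k=m_k$, so that $\alpha_k-\alpha_k\wedge\beta_k=m_k^+$.

Start from $\omega$ with law $\BQ$ and apply the shifts $Z_0,Z_1,\dots$ one at a time. After applying $Z_k$, stop with
probability $d(\alpha_k\wedge\beta_k)/d\alpha_k$, evaluated at the current state. By induction, the state after $Z_k$ has the defective law
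$\alpha_k\wedge\beta_k$ on the event that we stop there, and $m_k^+$ on the event that we go on.
The second event has probability $\delta(2^k)/2$, which tends to $0$. We have thus defined a shift-coupling $T_1$ from $\BQ$ to
$\BQ''=\sum_k\alpha_k\wedge\beta_k$. By subadditivity and independence,
$$
\bE\psi(|T_1|)\le\bE\psi(|Z_0|)+\sum_{k\ge1}\delta(2^{k-1})\,\bE\psi(|Z_k|)
\le C\psi(1)+C\sum_{k\ge1}\delta(2^{k-1})\psi(2^k).
$$
As $\delta$ is monotone, this is bounded by the right-hand side of \eqref{sub2}.
The same procedure with $\beta_k$ in place of $\alpha_k$ leads from $\BQ'$ to the same $\BQ''$.
Reverse it and compose.\qed

\section{Cost a Superlinear Function: Necessity}\label{secnec}

In this section and the next, $\psi$ is of type $(p,q)$ with $p>1$. We define $S(\mu,\mu')$ by \eqref{defS} for any two
stationary random measures. Minkowski's inequality gives
\begin{align}\label{triangle}
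S(\mu,\mu'')\le S(\mu,\mu')+S(\mu',\mu'').
\end{align}
The key estimate requires a bounded density at one end only. It will be used in both directions of the proof, and it does not need ergodicity.

\begin{proposition}\label{pkey}
Let $0\le f\le A$ and $\BE f=1$, and let $\mu$ be a stationary random measure of intensity $1$.
Every shift-coupling $T$ from $f\BP$ to $\BP_\mu$ satisfies
$$
\BE\psi(S(f,\mu))\le C\,\bE\psi(|T|).
$$
\end{proposition}

\noindent{\em Proof:}
Assume that the right-hand side is finite. Let $K$ be the conditional law of $T$ given $\omega$. By \eqref{kernel},
\begin{align}\label{k1}
\mu_r-g_r*f=\iint\big(g_r(x+y)-g_r(x)\big)\,K(\theta_x,dy)\,f(x)\,dx .
\end{align}
Put $s=\min(2,(1+p)/2)$, so that $1<s<p$. Define random variables
$$
u=f\int y\,K(\theta_0,dy),\qquad m=\Big(f\int|y|^s\,K(\theta_0,dy)\Big)^{1/s}.
$$
H\"older's inequality gives $|u|\le Am$. The cost $\tilde\psi(t)=\psi(t^{1/s})$ is of type $(p/s,q/s)$ with $p/s>1$.
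Hence $\tilde\psi(ft)\le Cf\tilde\psi(t)$, and Jensen's inequality yields
\begin{align}\label{k2}
\BE\psi(m)=\BE\tilde\psi(m^s)\le C\,\bE\psi(|T|).
\end{align}

Write
$$
g_r(x+y)-g_r(x)=y\cdot\nabla g_r(x)+e_r(x,y)+\I\{|y|>r\}\,g_r(x+y).
$$
Then $|e_r(x,y)|\le C(|y|/r)^sg_{2r}(x)$. For $|y|\le r$ this follows from Taylor's formula and $s\le2$.
For $|y|>r$ we have $e_r=-g_r(x)-y\cdot\nabla g_r(x)$, and it follows from $s\ge1$.
Accordingly \eqref{k1} splits as $L_r+E_r+I_r$. We bound the contribution of each term to $S(f,\mu)$.

The linear term is $L_r=-\dv(g_r*u)$. By \eqref{LP1} and \eqref{k2},
\begin{align}\label{k3}
\BE\psi\Big(\Big(\int_1^\infty L_r^2\,r\,dr\Big)^{1/2}\Big)\le C\,\bE\psi(|T|).
\end{align}

For the remainder term put $M=(\sup_rg_r*m^s)^{1/s}$. Then $|E_r|\le C(M/r)^s$. Since $s>1$,
\begin{align}\label{k4}
\Big(\int_1^\infty\min(E_r^2,1)\,r\,dr\Big)^{1/2}\le CM.
\end{align}
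By \eqref{LP3} for $\tilde\psi$, and \eqref{k2}, we have $\BE\psi(M)\le C\,\bE\psi(|T|)$.

The term $I_r$ counts mass arriving from far away. For $2^k\le r<2^{k+1}$ we have $0\le I_r\le2^dJ_k$, where
$$
J_k=\iint\I\{|y|>2^k\}\,g_{2^{k+1}}(x+y)\,K(\theta_x,dy)\,f(x)\,dx .
$$
By stationarity, $\BE J_k=\bP(|T|>2^k)$. With $a_k=\min(J_k,1)$,
\begin{align}\label{k5}
\Big(\int_1^\infty\min(I_r^2,1)\,r\,dr\Big)^{1/2}\le C\sum_{k\ge0}2^ka_k .
\end{align}
We claim that for all numbers $a_k\in[0,1]$,
\begin{align}\label{k6}
\psi\Big(\sum_{k\geq0}2^ka_k\Big)\le C\sum_{k\geq0}\psi(2^k)\,a_k .
\end{align}
It suffices to treat finite sums with $\sigma=\sum2^ka_k>0$. The terms with $2^k<\sigma/4$ add up to less than $\sigma/2$.
For the other terms, $2^k\le(\sigma/4)\psi(2^k)/\psi(\sigma/4)$, because $\psi(t)/t$ is non-decreasing.
Hence $2\psi(\sigma/4)\le\sum\psi(2^k)a_k$, which proves \eqref{k6}.
The expectation of the right-hand side of \eqref{k6} is at most
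$$
C\sum_{k\ge0}\psi(2^k)\,\bP(|T|>2^k)\le C\,\bE\psi(|T|).
$$
Minkowski's inequality and \eqref{k3}--\eqref{k5} now complete the proof.\qed

\bigskip

To use this for a general source, we replace the source by a bounded density. Enlarge $\Omega$ by an independent
stationary system of dyadic cubes with sides $1,2,4,\dots$. It is obtained by shifting the unit grid uniformly and choosing
each coarser grid uniformly among the $2^d$ possibilities. By \eqref{kernel}, a shift-coupling from $\BP_\xi$ to $\BP_\eta$ lifts to
the enlarged space. Conversely, one on the enlarged space projects to $\Omega$. We shall not need the enlarged space to be ergodic.

Let $\mu$ be $\xi$ or $\eta$, and let $0\le a<1<A$. Call a dyadic cube $Q$ {\em bad} if
$\mu(Q)/\lambda_d(Q)\notin[a,A]$. Apply the spatial ergodic theorem \cite[Chapter 10]{Kal} conditionally on the cubes.
It shows that a.s.\ every cube has only finitely many bad ancestors. So we may partition $\R^d$ into the maximal
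parents of bad cubes and the unit cubes not covered by these.

No cube of this partition is bad, since its parent would then be the parent of a bad cube. Let $Q_0$ be the cube of the partition that contains $0$,
let $\ell$ be its side, and put
$$
f=\mu(Q_0)/\lambda_d(Q_0)\in[a,A].
$$
We call $f$ the {\em $[a,A]$-regularisation} of $\mu$. Let $K$ be the normalised restriction of $\mu$ to $Q_0$ (arbitrary if $\mu(Q_0)=0$). It
transports $f(x)\,dx$ to $\mu$. So $\BE f=1$, and we obtain a shift-coupling $T$ from $f\BP$ to $\BP_\mu$ with
\begin{align}\label{regcost}
\bE\psi(|T|)\le C\,\BE\psi(\ell).
\end{align}

\begin{lemma}\label{lsource}
There are constants $0<a<1<A$, depending only on $d$ and $c$, such that the $[a,A]$-regularisation $h$ of $\xi$ has the following properties.
The shift-coupling from $h\BP$ to $\BP_\xi$ has expected cost at most $C\,\BE\psi(R)$, and $\BE\psi(S(h,\xi))\le C\,\BE\psi(R)$.
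\end{lemma}

\noindent{\em Proof:}
Consider a cube $Q$ of the partition with side $\ell>1$. It has a bad child $Q'$.
Suppose that the density of $\xi$ in $Q'$ exceeds $A$. If $A$ is large enough, then for every $x\in Q$ the density in $x+B_{\sqrt d\,\ell}$ exceeds $1/c$.
Suppose instead that the density in $Q'$ is below $a$. If $a$ is small enough, then the density in $x+B_{\ell/8}\subset Q'$ is below $c$ for every $x$ in the
cube of side $\ell/4$ concentric with $Q'$.

In either case $\ell\le8R(x)$ on a fraction at least $4^{-d}$ of $Q$. This also holds for $\ell=1$, since $R\ge1$.
Apply \eqref{mtp} to Lebesgue measure and the uniform law on $Q_0$. It gives
$$
\BE\psi(8R)=\BE\,\frac1{\lambda_d(Q_0)}\int_{Q_0}\psi(8R(x))\,dx\ge4^{-d}\,\BE\psi(\ell).
$$
Now use \eqref{regcost} and Proposition~\ref{pkey}.\qed

\begin{proposition}\label{pnec}
Every shift-coupling $T$ from $\BP_\xi$ to $\BP_\eta$ satisfies
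$$
\BE\psi(S)\le C\,\BE\psi(R)+C\,\bE\psi(|T|).
$$
\end{proposition}

\noindent{\em Proof:}
Compose the shift-coupling of Lemma~\ref{lsource} with $T$. This gives a shift-coupling from $h\BP$ to $\BP_\eta$, so
Proposition~\ref{pkey} bounds $\BE\psi(S(h,\eta))$ by the right-hand side. Finish with Lemma~\ref{lsource} and \eqref{triangle}.\qed

\section{Cost a Superlinear Function: Sufficiency}\label{secsuf}

In this section we regularise the destination as well, solve a divergence equation, and follow the flow of the solution.
We begin with the last step, a stationary form of the construction of Dacorogna and Moser \cite{DM}.

\begin{lemma}\label{lflow}
Let $\rho_0$ and $\rho_1$ be smooth positive stationary fields with mean $1$. Let $v$ be a smooth stationary vector field with
$\BE|v|<\infty$ and $\dv v=\rho_0-\rho_1$. Then there is a shift-coupling $T$ from $\rho_0\BP$ to $\rho_1\BP$ with $\bE|T|\le\BE|v|$.
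If $\rho_0\ge a>0$, then also $\bE\psi(|T|)\le C\,\BE\psi(|v|)$.
\end{lemma}

\noindent{\em Proof:}
Put $\rho_t=(1-t)\rho_0+t\rho_1$, so that $\partial_t\rho_t+\dv v=0$. Let $\Phi_t(x)$, $0\le t\le1$, be the maximal solution of
$$
\dot\Phi_t=(v/\rho_t)(\Phi_t),\qquad\Phi_0(x)=x,
$$
and let $U_t$ be the open set of $x$ for which it exists up to time $t$. On $U_t$ the map $\Phi_t$ is injective and equivariant.
By Liouville's formula, $\rho_t(\Phi_t)\det\nabla\Phi_t=\rho_0$ there. So $\Phi_t$ maps the restriction of $\rho_0(x)\,dx$ to $U_t$
onto a restriction of $\rho_t(x)\,dx$. By \eqref{mtp},
\begin{align}\label{f1}
\BE\big[\rho_0\,\I\{0\in U_t\}\,F(\theta_{\Phi_t(0)})\big]\le\BE[\rho_tF],\qquad F\ge0.
\end{align}
Take $F=|v|/\rho_t$ and integrate over $t$. Under $\rho_0\BP$, the path started at $0$ then has expected length at most $\BE|v|$.
A path of finite length cannot blow up, so $0\in U_1$ a.s. The two sides of \eqref{f1} now define probability measures, and hence they are equal.
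Thus $T=\Phi_1(0)$ proves the first assertion.

For the second, use the probability density $w(t)=q^{-1}(1-t)^{1/q-1}$ on $(0,1)$. Jensen's inequality and \eqref{f1} give
$$
\bE\psi(|T|)\le C\int_0^1w(t)\,\BE\Big[\rho_t\,\psi\Big(\frac{|v|}{w(t)\rho_t}\Big)\Big]dt .
$$
The function $\rho\mapsto\rho\,\psi(x/\rho)$ is non-increasing, and $\rho_t\ge a(1-t)$. So the integrand is at most
$$
C(1-t)^{1/q}\,\BE\psi\big((1-t)^{-1/q}|v|\big)\le C(1-t)^{1/q-1}\,\BE\psi(|v|),
$$
which is integrable in $t$.\qed

\begin{proposition}\label{psuf}
Assume that $\BE\psi(R)+\BE\psi(S)<\infty$. Then there is a shift-coupling $T$ from $\BP_\xi$ to $\BP_\eta$, not depending on $\psi$, with
$$
\bE\psi(|T|)\le C\,\BE\psi(R)+C\,\BE\psi(S).
$$
\end{proposition}

\noindent{\em Proof:}
Put $\Gamma=\BE\psi(R)+\BE\psi(S)$, and note that $\psi(1)\le\Gamma$. Let $h\in[a,A]$ be as in Lemma~\ref{lsource}. By that lemma and \eqref{triangle},
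\begin{align}\label{s1}
\BE\psi(S(h,\eta))\le C\Gamma .
\end{align}

Let $f$ be the $[0,A_1]$-regularisation of $\eta$, with $A_1\ge A$ to be chosen, and let $Q_0$ and $\ell$ refer to the partition for $\eta$.
If $\ell>1$, then $\eta(Q_0)>A_1(\ell/2)^d$. For $\ell\le r\le2\ell$, the density $g_r$ is at least $\ell^{-d}/C$ on $Q_0$.
We can therefore choose $A_1$, depending only on $d$ and $c$, so that $\eta_r\ge A+1$ for all such $r$. Since $g_r*h\le A$, it follows that
$S(h,\eta)^2\ge\int_\ell^{2\ell}r\,dr\ge\ell^2$. Hence
$$
\ell\le\max(1,S(h,\eta)).
$$
By \eqref{regcost} and \eqref{s1}, the shift-coupling from $f\BP$ to $\BP_\eta$ has expected cost at most $C\Gamma$.
Proposition~\ref{pkey} then gives $\BE\psi(S(f,\eta))\le C\Gamma$, and \eqref{triangle} gives $\BE\psi(S(f,h))\le C\Gamma$.

Put $w=f-h$. Since $|w|\le A_1$, the truncation in $S(f,h)$ can now be removed:
\begin{align}\label{s2}
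G:=\Big(\int_1^\infty(g_r*w)^2\,r\,dr\Big)^{1/2}\le A_1S(f,h),\qquad\text{so}\qquad\BE\psi(G)\le C\Gamma .
\end{align}
In particular $G\in L^p(\BP)$. By the Cauchy--Schwarz inequality, $\int_b^{2b}|g_r*w|\,dr\le G$ for $b\geq1$.
As $\BE|g_r*w|$ is non-increasing in $r$, it tends to $0$.

Let $F_r=r\,g_r*w$, so that $\int_1^\infty F_r^2\,dr/r=G^2$, and define
$$
v^b=2\int_1^b\nabla(g_r*F_r)\,dr=2\int_1^br\,\nabla(g_{\sqrt2\,r}*w)\,dr .
$$
The heat equation $\partial_rg_{\sqrt2\,r}=2r\Delta g_{\sqrt2\,r}$ yields
\begin{align}\label{s3}
\dv v^b=g_{\sqrt2\,b}*w-g_{\sqrt2}*w .
\end{align}
By \eqref{LP2} for the cost $t^p$, and dominated convergence, $v^b$ converges in $L^p(\BP)$ as $b\to\infty$. Call the limit $v^\infty$.
By \eqref{LP2}, \eqref{s2} and Fatou's lemma, $\BE\psi(|v^\infty|)\le C\Gamma$.

The field $v=g_1*v^\infty$ is a.s.\ smooth, and $\BE\psi(|v|)\le C\Gamma$ by Jensen's inequality.
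Convolve \eqref{s3} with $g_1$ and let $b\to\infty$ in $L^1(\BP)$. This gives
$$
\dv v=\rho_0-\rho_1,\qquad\text{where}\quad\rho_0=g_{\sqrt3}*h\ge a,\quad\rho_1=g_{\sqrt3}*f>0 .
$$
The identity holds a.s.\ at $0$, and hence everywhere by stationarity and continuity.

Finally, compose the five shift-couplings
$$
\BP_\xi\ \longrightarrow\ h\BP\ \longrightarrow\ \rho_0\BP\ \longrightarrow\ \rho_1\BP\ \longrightarrow\ f\BP\ \longrightarrow\ \BP_\eta .
$$
The first and the last come from the two regularisations. The second and the fourth come from \eqref{smooth}, and their expected cost is at most $C\psi(1)$.
The third is given by Lemma~\ref{lflow}. Each has expected cost at most $C\Gamma$, and none depends on $\psi$.\qed

\bigskip

Propositions~\ref{ppure}, \ref{pnec} and \ref{psuf} prove Theorem~\ref{main}(b). For Corollary~\ref{cmain}, let $\Omega$ be the space of locally finite
measures and $\BP$ the law of $\eta$. Then $\BP_\xi=\BP$ and $R=1$, and the statements about moments are Theorem~\ref{main}.
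For the tails, take the costs $\psi_L$ with indices that enclose the given exponent and lie on the same side of $1$. The constants in
Propositions~\ref{psub}, \ref{pnec} and \ref{psuf} do not depend on $L$, nor do the couplings. So \eqref{tails} applies.

Lemma~\ref{lflow} also gives the stationary form of Beckmann's description of the linear cost.

\begin{proposition}\label{plinear}
There is a shift-coupling from $\BP_\xi$ to $\BP_\eta$ with $\bE|T|<\infty$ if and only if there is a smooth stationary vector field $v$ with
$\BE|v|<\infty$ and $\dv v=g_1*\xi-g_1*\eta$. In that case $S<\infty$ a.s.
\end{proposition}

\noindent{\em Proof:}
Given $v$, combine Lemma~\ref{lflow} with \eqref{smooth}. Given $T$, with conditional law $K$, put
$$
v(z)=\iint y\int_0^1g_1(x+ty-z)\,dt\,K(\theta_x,dy)\,\xi(dx).
$$
This field is the convolution of $g_1$ with a stationary vector measure whose variation has intensity at most $\bE|T|$. It is therefore smooth and integrable,
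and \eqref{kernel} gives its divergence. Finally, $D_{\sqrt{1+r^2}}=-\dv(g_r*v)$, so $S<\infty$ by the last part of Lemma~\ref{LP}.\qed

\section{Embedding in a Brownian Field}\label{secfields}

In this section we prove Theorem~\ref{fields}. Let $\Omega=C(\R^d)$ and $\theta_x\omega=\omega(x+\cdot)$. Let $\BQ$ be the law of $W$, and
$\BQ'$ the law of $W+Y$, where $Y$ is independent with law $\nu$. The unbiased embeddings of $\nu$ are exactly the non-randomised
shift-couplings from $\BQ$ to $\BQ'$. By Propositions~\ref{ppure} and \ref{psub} and by \eqref{tails}, the theorem follows from the next two lemmas.

\begin{lemma}
The measure $\BQ$ is diffuse and has an auxiliary process.
\end{lemma}

\noindent{\em Proof:}
The increments of $W$ are ergodic, since their spectral measure has no atoms. So the largest linear space of translations fixing $W$ is deterministic.
It is $\{0\}$, because $W(x)\ne0$ a.s.\ for each fixed $x\ne0$. The stabiliser is thus a.s.\ discrete, and there is an auxiliary process.

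Let $X$ be uniform on $[0,1]^d$ and independent of $W$. We show that, given $(W,W(X))$, the law of $X$ has no atoms.
By Plancherel's theorem and $H<d$, the image under $W$ of Lebesgue measure on a cube $Q$ has a density $L_Q$, with
$$
\bE\int L_Q(y)^2\,dy=(2\pi)^{-1/2}\int_Q\int_Q|x-x'|^{-H}\,dx\,dx' .
$$
Sum this over the dyadic subcubes $Q$ of $[0,1]^d$ of side $2^{-n}$. The sum tends to $0$ as $n\to\infty$.
Hence $\max_QL_Q(y)$, which is non-increasing in $n$, tends to $0$ a.s.\ for almost every $y$. The conditional probability of $X\in Q$ given
$W$ and $W(X)=y$ is $L_Q(y)/L_{[0,1]^d}(y)$. So there are no atoms.

Now let $E$ be thin. The field $\theta_XW-W(X)$ has law $\BQ$. It belongs to $E$ only if $X$ lies in the countable set
$\{x:\theta_x(W-y)\in E\}$ with $y=W(X)$. This set is determined by $(W,W(X))$, so $\BQ(E)=0$.\qed

\begin{lemma}
As $r\to\infty$, the ratio $\delta(r)/r^{-kH}$ stays between two positive constants.
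\end{lemma}

\noindent{\em Proof:}
Let $Z$ have density $g_1$ and be independent of $(W,Y)$. The field $W'=\theta_{rZ}W-W(rZ)$ is a copy of $W$ independent of $(Z,Y)$, and
$W(rZ)=-W'(-rZ)$. So $g_r*\BQ$ is the law of $W'-W'(-rZ)$, and $g_r*\BQ'$ is the law of $W'-W'(-rZ)+Y$. Condition on $W'$ and use self-similarity. This gives
$$
\delta(r)=\bE\|\Lambda-\Lambda*\nu_\varepsilon\|,\qquad\varepsilon=r^{-H},
$$
where $\Lambda$ is the conditional law of $-W(Z)$ given $W$, and $\nu_\varepsilon$ is the law of $\varepsilon Y$.

For the lower bound, take characteristic functions at the point $1$:
$$
\delta(r)\ge|1-\hat\nu(\varepsilon)|\,\bE|\hat\Lambda(1)|.
$$
The first factor is of order $\varepsilon^k$, and the second is positive.

For the upper bound, let $Z'$ be an independent copy of $Z$ and put $\sigma=|Z-Z'|^H$. Then
$$
\bE|\hat\Lambda(u)|^2=\bE e^{-u^2\sigma^2/2},\qquad
\bE|\hat\Lambda'(u)|^2\le\bE\big[|Z|^H|Z'|^H(1+u^2\sigma^2)e^{-u^2\sigma^2/2}\big].
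$$
The second bound uses the following formula for centred jointly normal $V_1,V_2$ and $V=V_1-V_2$:
$$
\bE[V_1V_2e^{iuV}]=\big(\bE[V_1V_2]-u^2\,\bE[V_1V]\,\bE[V_2V]\big)\,e^{-u^2\bE V^2/2}.
$$
The density of $Z-Z'$ is bounded, also when weighted by $|Z|^H|Z'|^H$. So both expectations are $O((1+|u|)^{-d/H})$.

Since $(2k+1)H<d$, Plancherel's theorem shows that $\Lambda$ has a density $L$ with
$\bE\int(1+y^2)\,L^{(j)}(y)^2\,dy<\infty$ for $j\le k$. By the Cauchy--Schwarz inequality, $\bE\|L^{(j)}\|_1<\infty$.
Taylor's formula in $L^1$, with $\bE Y=0$ if $k=2$, now gives
$\delta(r)\le\varepsilon^k\,\bE|Y|^k\,\bE\|L^{(k)}\|_1$.\qed

\section{Counterexamples}\label{seccounter}

In this section we show that two features of Theorem~\ref{main}(b) are needed.

The condition on $R$ cannot be dropped. Take $d=1$ and a stationary renewal process whose gaps $G$ satisfy $\bE G=1$ and
$\bE G^p=\infty$ for all $p>1$. In each gap $(x,x+G)$, give $\xi$ unit mass at $x+G/3$ and $\eta$ unit mass at $x+2G/3$.
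Then convolve both measures with the uniform law on $[-1/2,1/2]$, so that they are diffuse. The difference $\xi-\eta$ is the derivative of a
stationary function with values in $[0,1]$. By \eqref{LP1}, $S$ has moments of all orders. However, the $\xi$-mass belonging to a gap of length $G$ is at
distance at least $G/3-1$ from the support of $\eta$. So $\bE|T|^p=\infty$ for every shift-coupling and every $p>1$.

The truncation in $S$ cannot be dropped either. Take $d\ge3$ and $\xi=\lambda_d$. Let $\eta$ put independent masses, distributed as $M$, on the
points of a unit rate Poisson process. Assume that $\bE M=1$, $\bE M^{1+2/d}<\infty$ and $\bE M^2=\infty$. Then $\BE D_r^2=\infty$ for every $r$.
Now split the points according to whether $Mg_r(x)\le1$. Use the variance for the first group and the first moment for the second. This gives
$$
\BE\min(D_r^2,1)\le C\,\bE\min(M^2r^{-d},M).
$$
The integral of the right-hand side against $r\,dr$ is at most $C\,\bE M^{1+2/d}$. So \eqref{quadratic} holds, and there is a balancing allocation with a finite second moment.

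\section{Remarks}\label{secrem}

\begin{remark}\rm
Corollary~\ref{cmain} determines the supremum $p^*$ of the attainable moments for every stationary ergodic $\eta$. If $S$ has a moment of some order
greater than $1$, then $p^*=\sup\{p:\BE S^p<\infty\}$. Otherwise
$$
p^*=\min\Big(1,\ \liminf_{r\to\infty}\frac{-\log\BE|D_r|}{\log r}\Big).
$$
For a Poisson process and the Lebesgue source, $\BE|D_r|^p$ is of order $r^{-pd/2}$ for each $p\geq1$. This gives back $p^*=1/2$, $1$ and $\infty$ for $d=1$, $d=2$ and $d\ge3$.
\end{remark}

\begin{remark}\rm
The optimal allocations of Huesmann and Sturm \cite{HS} and Huesmann \cite{Hu} are constructed under the hypothesis that the mean cost is finite.
For the Lebesgue source and the costs considered here, Theorem~\ref{main} says exactly when that hypothesis holds.
In particular, \eqref{quadratic} is the condition for the quadratic cost, for which the optimal allocation to a point process has convex cells.
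\end{remark}

\begin{remark}\rm
Two kinds of cost are outside Theorem~\ref{main}: those of nearly linear growth and those growing faster than every power. The inequalities in Lemma~\ref{LP} break down
at both ends. For bounded displacement, criteria are given in \cite{Lac,ST}. Theorem~\ref{fields} leaves out, among others, centred laws for L\'evy's field.
\end{remark}

\begin{remark}\label{history}\rm
We close with notes on the sources of the ideas. Upper bounds by matching at successive scales, and lower bounds by fluctuations, are standard in the Poisson
case \cite{HLi,HP05,HPPS}. Proposition~\ref{psub} is a shift-coupling form of this method. Its counterpart for fixed measures on $\R^d$ is the
wavelet estimate for concave costs in \cite{SJ}.

Transport costs have been compared with negative Sobolev and Besov norms in \cite{Loe,Pey,Led,AST,NB}. In those comparisons a
two-sided estimate requires bounded densities. The control of a vanishing density in Lemma~\ref{lflow} follows the idea used in \cite{Pey,Led}.
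The behaviour of fluctuations under a given transport is studied in \cite{DFHL,LK}. The regularisation in Section~\ref{secnec} is a Calder\'on--Zygmund decomposition, and
the Fourier method for occupation densities in Section~\ref{secfields} is classical \cite{GH}.

What is added here is the truncated square function $S$ together with Proposition~\ref{pkey}. They allow the linear theory to be applied, in both
directions, to a destination with no bound on its density and no moments beyond the first.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AT} Aldous, D.\ and Thorisson, H.\ (1993). Shift-coupling. {\em Stochastic Process.\ Appl.} {\bf 44}, 1--14.

\bibitem{AST} Ambrosio, L., Stra, F.\ and Trevisan, D.\ (2019). A PDE approach to a 2-dimensional matching problem. {\em Probab.\ Theory Related Fields} {\bf 173}, 433--477.

\bibitem{BDG} Butez, R., Dallaporta, S.\ and Garc\'ia-Zelada, D.\ (2024). On the Wasserstein distance between a hyperuniform point process and its mean. arXiv:2404.09549.

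\bibitem{Cal} Calder\'on, A.P.\ (1968). Ergodic theory and translation-invariant operators. {\em Proc.\ Nat.\ Acad.\ Sci.\ USA} {\bf 59}, 349--353.

\bibitem{DM} Dacorogna, B.\ and Moser, J.\ (1990). On a partial differential equation involving the Jacobian determinant. {\em Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire} {\bf 7}, 1--26.

\bibitem{DFHL} Dereudre, D., Flimmel, D., Huesmann, M.\ and Lebl\'e, T.\ (2024). (Non)-hyperuniformity of perturbed lattices. arXiv:2405.19881.

\bibitem{GH} Geman, D.\ and Horowitz, J.\ (1980). Occupation densities. {\em Ann.\ Probab.} {\bf 8}, 1--67.

\bibitem{HLi} Holroyd, A.E.\ and Liggett, T.M.\ (2001). How to find an extra head: optimal random shifts of Bernoulli and Poisson random fields. {\em Ann.\ Probab.} {\bf 29}, 1405--1425.

\bibitem{HPPS} Holroyd, A.E., Pemantle, R., Peres, Y.\ and Schramm, O.\ (2009). Poisson matching. {\em Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Stat.} {\bf 45}, 266--287.

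\bibitem{HP05} Holroyd, A.E.\ and Peres, Y.\ (2005). Extra heads and invariant allocations. {\em Ann.\ Probab.} {\bf 33}, 31--52.

\bibitem{Hu} Huesmann, M.\ (2016). Optimal transport between random measures. {\em Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Stat.} {\bf 52}, 196--232.

\bibitem{HLe} Huesmann, M.\ and Lebl\'e, T.\ (2024). The link between hyperuniformity, Coulomb energy, and Wasserstein distance to Lebesgue for two-dimensional point processes. arXiv:2404.18588.

\bibitem{HM} Huesmann, M.\ and M\"uller, B.\ (2023). Transportation of random measures not charging small sets. arXiv:2303.00504.

\bibitem{HS} Huesmann, M.\ and Sturm, K.-T.\ (2013). Optimal transport from Lebesgue to Poisson. {\em Ann.\ Probab.} {\bf 41}, 2426--2478.

\bibitem{Kal} Kallenberg, O.\ (2002). {\em Foundations of Modern Probability}, 2nd ed. Springer.

\bibitem{Ke} Kechris, A.S.\ (1992). Countable sections for locally compact group actions. {\em Ergodic Theory Dynam.\ Systems} {\bf 12}, 283--295.

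\bibitem{KM} Khezeli, A.\ and Mellick, S.\ (2023). On the existence of balancing allocations and factor point processes. arXiv:2303.05137.

\bibitem{LY} Lachi\`eze-Rey, R.\ and Yogeshwaran, D.\ (2024). Hyperuniformity and optimal transport of point processes. arXiv:2402.13705.

\bibitem{Lac} Laczkovich, M.\ (1992). Uniformly spread discrete sets in $\R^d$. {\em J.\ London Math.\ Soc.} {\bf 46}, 39--57.

\bibitem{LMT} Last, G., M\"orters, P.\ and Thorisson, H.\ (2014). Unbiased shifts of Brownian motion. {\em Ann.\ Probab.} {\bf 42}, 431--463.

\bibitem{LT09} Last, G.\ and Thorisson, H.\ (2009). Invariant transports of stationary random measures and mass-stationarity. {\em Ann.\ Probab.} {\bf 37}, 790--813.

\bibitem{LT21} Last, G.\ and Thorisson, H.\ (2021). Transportation of diffuse random measures on $\R^d$. arXiv:2112.13053.

\bibitem{Led} Ledoux, M.\ (2017). On optimal matching of Gaussian samples. {\em Zap.\ Nauchn.\ Sem.\ POMI} {\bf 457}, 226--264.

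\bibitem{L02} Liggett, T.M.\ (2002). Tagged particle distributions or how to choose a head at random. In {\em In and Out of Equilibrium}, Progr.\ Probab.\ {\bf 51}, 133--162. Birkh\"auser.

\bibitem{Loe} Loeper, G.\ (2006). Uniqueness of the solution to the Vlasov--Poisson system with bounded density. {\em J.\ Math.\ Pures Appl.} {\bf 86}, 68--79.

\bibitem{LK} Lotz, L.\ and Klatt, M.A.\ (2026). Persistence of asymptotic variance under transport: from hyperfluctuation to stealthy hyperuniformity. arXiv:2605.22803.

\bibitem{NB} Niles-Weed, J.\ and Berthet, Q.\ (2022). Minimax estimation of smooth densities in Wasserstein distance. {\em Ann.\ Statist.} {\bf 50}, 1519--1540.

\bibitem{Pey} Peyre, R.\ (2018). Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. {\em ESAIM Control Optim.\ Calc.\ Var.} {\bf 24}, 1489--1501.

\bibitem{SJ} Shirdhonkar, S.\ and Jacobs, D.W.\ (2008). Approximate earth mover's distance in linear time. In {\em Proc.\ IEEE Conference on Computer Vision and Pattern Recognition}.

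\bibitem{ST} Sodin, M.\ and Tsirelson, B.\ (2010). Uniformly spread measures and vector fields. {\em J.\ Math.\ Sci.} {\bf 165}, 491--497.

\bibitem{Stein} Stein, E.M.\ (1993). {\em Harmonic Analysis}. Princeton University Press.

\bibitem{Th96} Thorisson, H.\ (1996). Transforming random elements and shifting random fields. {\em Ann.\ Probab.} {\bf 24}, 2057--2064.

\end{thebibliography}

\end{document}
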